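\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Lattices in LCS Lie groups with abelian nilradical]{Lattices in locally
conformal symplectic Lie groups with abelian nilradical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
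We classify the almost abelian Lie groups of dimension at least $6$ that admit both a lattice and
a left invariant locally conformal symplectic structure with nonzero Lee form. There is exactly one
in each even dimension, and it has no left invariant complex structure. This strengthens a theorem
of Andrada and Origlia on locally conformal K\"ahler structures. We extend the classification, at
the level of weights, to completely solvable groups with an abelian nilradical of any codimension,
and we find the types of Oeljeklaus--Toma manifolds that carry such structures.
\end{abstract}

\maketitle

\section{Introduction}

This article determines, within some large classes of solvable Lie groups, those that have both a
lattice and a left invariant locally conformal symplectic structure.

A \emph{locally conformal symplectic} (LCS) structure consists of a nondegenerate $2$-form $\omega$
and a closed $1$-form $\theta$, the \emph{Lee form}, such that $d\omega=\theta\wedge\omega$. It is
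\emph{locally conformal K\"ahler} (LCK) if $\omega$ is the fundamental form of a Hermitian metric
on a complex manifold. Throughout, Lie groups are simply connected, structures on them are left
invariant, and \emph{$\theta\neq0$}. Such a structure descends to the solvmanifold
$\Gamma\backslash G$ for every lattice $\Gamma$ of a solvable group $G$.

A Lie group is \emph{almost abelian} if its Lie algebra has the form $\R\ltimes\R^d$. Andrada and
Origlia proved that an almost abelian LCK Lie group of dimension at least $6$ has no lattice
\cite[Theorem 3.7]{AO}. The almost abelian LCS Lie algebras form a much larger family, which in
dimension $2n+2\geq6$ depends on an arbitrary element of $\mathfrak{sp}(n,\R)$
\cite[Theorem 4.1]{AO}. For these, Andrada and Origlia settled the existence of lattices in
dimension $4$. In each higher dimension they found one group with lattices, whose Lie algebra is
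\[ \fg_n=\R\ltimes_M\R^{2n+1},\qquad M=\operatorname{diag}(-n,\dots,-1,0,1,\dots,n). \]

Their LCK theorem was extended by Kanda \cite{Kan} to the groups $\R^2\ltimes\R^d$ and, under an
additional hypothesis, to $\R^k\ltimes\R^d$: the non-Vaisman examples come from the
Oeljeklaus--Toma (OT) manifolds \cite{OT} of type $(s,1)$. Deaconu and Vuletescu \cite{DV},
completing work of Dubickas \cite{D} and others, had shown that no other OT manifold is LCK. See
\cite{MM} for recent work on the almost abelian case. On the LCS side there are structure results,
classifications in low dimensions and constructions of lattices \cite{ABP,BM,O1,O2}, but we know of
no classification of the almost abelian solvmanifolds in arbitrary dimension. The LCK arguments
rest on the fact that positivity forces many eigenvalues to have the same modulus, and this fails
for LCS structures. As in \cite{D,DV}, we conjugate a relation between eigenvalues by the Galois
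group. We then record all the conjugate relations in an edge-colored graph.

The paper is organized as follows. Section 2 collects the conditions that an LCS structure and a
lattice impose on the weights of an abelian ideal.

In Section 3 we prove the main result (Theorem \ref{main}): \emph{for $n\geq2$, an almost abelian
LCS Lie group of dimension $2n+2$ has a lattice if and only if its Lie algebra is $\fg_n$.} The LCS
structure is then unique up to isomorphism, and we describe the lattices. It follows that in
dimension at least $6$ no almost abelian solvmanifold has both an invariant LCS structure and an
invariant complex structure, even if no compatibility between them is required
(Corollary \ref{complex}).

In Section 4 we allow an abelian nilradical of any codimension $k$. For a completely solvable LCS
group with a lattice, either $\dim G=2k+2$, or the weights belong to one of two infinite series or
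to one of four exceptional systems, of dimensions $8$, $8$, $14$ and $14$. All cases occur
(Theorem \ref{higher}). Finally, an OT manifold of type $(s,t)$ with an invariant LCS structure has
$t=1$ or $s=t=2$, and we determine the number fields that arise in the second case
(Theorem \ref{OT}).

Invariance is essential here, since by \cite{EM} every closed almost complex manifold with $b_1>0$
has some LCS structure. We do not treat non-invariant LCK structures.

\section{Preliminaries}

\subsection{LCS structures and abelian ideals}
Let $\fu$ be an abelian ideal of $\fg$ containing $[\fg,\fg]$. Put $\fa=\fg/\fu$, $d=\dim\fu$ and
$k=\dim\fa$. The abelian Lie algebra $\fa$ acts on $\fu$. Its $d$ joint eigenvalues
$\lambda\in\fa^*\otimes\C$, counted with multiplicity, are the \emph{weights}. Given an LCS
structure $(\omega,\theta)$, we have $d\equiv k\pmod 2$, and we write
\[ \kappa=-\theta,\qquad \fk=\{v\in\fu:\omega(v,\fu)=0\}. \]
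For $k=1$, part (i) of the next lemma is contained in \cite[Theorem 4.1]{AO}.

\begin{lemma}\label{weights}
Suppose that $d>k+2$.
\begin{enumerate}
\item[(i)] We have $\kappa\in\fa^*$, $\fk$ is an ideal of dimension at most $k$, and the weights of
$\fu/\fk$ split into pairs with sum $\kappa$.
\item[(ii)] As $\lambda$ runs over the distinct weights of $\fk$ other than $\kappa$, the forms
$\lambda-\kappa$ are linearly independent. So are the forms $\re\lambda-\kappa$, if only one
$\lambda$ is taken from each complex conjugate pair.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $v\mapsto\omega(v,\cdot)$ embeds $\fk$ in $\fa^*$, so $\omega|_\fu$ has rank at least
$d-k\geq4$. Since $\theta\wedge\omega=d\omega$ vanishes on $\fu$, so does $\theta$. Evaluating
$d\omega=\theta\wedge\omega$ on $x\in\fg$ and $v,w\in\fu$ gives
\[ \omega([x,v],w)+\omega(v,[x,w])=\kappa(x)\,\omega(v,w). \]
Hence $\fk$ is an ideal and $\ad_x-\frac12\kappa(x)\in\mathfrak{sp}(\fu/\fk)$, which proves (i).

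Let $v\in\fk\otimes\C$ be an eigenvector of weight $\lambda$. Evaluating on $x,y\in\fg$ and $v$
gives $(\lambda-\kappa)\wedge\omega(v,\cdot)=0$. So if $\lambda\neq\kappa$, then $\lambda-\kappa$
is a nonzero multiple of $\omega(v,\cdot)$. Eigenvectors of distinct weights are independent, and
the weights of $\fk$ are stable under complex conjugation. This proves (ii).
\end{proof}

Conversely, let $\fg=\fa\ltimes\fu$ with a diagonal action, so that $\fu^*$ has a basis with
$df^\lambda=-\lambda\wedge f^\lambda$. Suppose that the weights consist of pairs
$\{\lambda,\lambda'\}$ with sum $\kappa\neq0$, and of $k$ further weights $\lambda_i$ for which the
$\lambda_i-\kappa$ form a basis of $\fa^*$. Then
\begin{equation}\label{form}
\omega=\sum_{\{\lambda,\lambda'\}}f^\lambda\wedge f^{\lambda'}
+\sum_{i=1}^k(\lambda_i-\kappa)\wedge f^{\lambda_i}
\end{equation}
is nondegenerate and satisfies $d\omega=-\kappa\wedge\omega$.

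\subsection{Lattices and Galois conjugation}\label{galois}
Suppose now that $\fu$ is the nilradical and that $G$ has a lattice $\Gamma$. By Mostow's theorem
\cite[Chapter III]{R}, $\Gamma\cap\exp\fu$ is a lattice in $\exp\fu$, and the image $L$ of $\Gamma$
in $G/\exp\fu=\fa$ is a lattice in $\fa$. Thus $L$ acts on $\fu$ by commuting matrices in
$GL(d,\Z)$. Their joint eigenvalues are the characters $e^\lambda|_L$, which take values in the
units of a Galois number field $E\subset\C$. Set
\[ V=\operatorname{Hom}(L,\mathcal O_E^\times)\otimes\Q,\qquad H=\operatorname{Gal}(E/\Q), \]
and write $V$ additively. Since units have norm $\pm1$, \emph{$H$ fixes no nonzero vector of $V$}.
The classes of the $d$ characters $e^\lambda|_L$ form an $H$-invariant multiset $S$ in $V$.

The linear map $\ell:V\to\fa^*$ induced by $\chi\mapsto\log|\chi|$ sends the class of $e^\lambda$
to $\re\lambda$. In the situation of Lemma \ref{weights}, let $c\in V$ be the class of $e^\kappa$.
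It is nonzero, because $\ell(c)=\kappa$. All but $\dim\fk$ elements of $S$ split into pairs with
sum $c$.

Conversely, take a finite Galois invariant family of characters of $\Z^k$ with values in totally
positive units. Each orbit is the set of joint eigenvalues of $\Z^k$ acting on the ring of integers
of a number field. So the group $\R^k\ltimes\R^d$ whose weights are the logarithms of these
characters, with diagonal action, has a lattice $\Z^k\ltimes\Z^d$.

\section{Lattices in almost abelian Lie groups with LCS structures}

\subsection{The graph of the weights}\label{graph}
In this subsection $H$ is any finite group acting on a rational vector space without nonzero fixed
vectors, $S$ is an invariant multiset with $d$ elements, and $c\neq0$ is the sum of two of them. Let
$\Lambda$ be the span of $S$, let $D=\dim\Lambda$, and fix an invariant inner product.

The elements of the orbit $Hc$ will be called \emph{colors}. They lie on a sphere and have sum
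zero. Hence either the colors are $\pm c$, or there are at least three colors and no three of them
are collinear.

A \emph{vertex} is a pair $(x,j)$, where $x\in S$ and $j$ runs from $1$ to the multiplicity of $x$.
We call $x$ its \emph{value}. The values of any $H$-invariant set of vertices have sum zero. For
each color $c'$ we draw the following edges of color $c'$, whenever both ends exist:
\[ (x,j)\sim(c'-x,j)\quad\text{if }x\neq c'/2,\qquad (c'/2,2j-1)\sim(c'/2,2j). \]
This construction is $H$-equivariant. The edges of one color are disjoint. Let $n$ be their number,
put $r=d-2n$, and let $K_{c'}$ be the set of the $r$ vertices that \emph{miss} $c'$, that is, lie
on no edge of color $c'$. No system of disjoint pairs in $S$ with sum $c$ has more than $n$ pairs,
and every system of $n$ pairs leaves exactly the values of $K_c$ unpaired. In particular, in the
setting of \S\ref{galois},
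\begin{equation}\label{rk}
r\leq\dim\fk\leq k .
\end{equation}

Consider the graph formed by all vertices and the edges of $p$ colors $c_1,\dots,c_p$. Let $q$ be
the number of its bipartite components, isolated vertices included. Let $W$ be the rational vector
space generated by the vertices and by symbols $\gamma_1,\dots,\gamma_p$, with a relation
$v+v'=\gamma_a$ for each edge $vv'$ of color $c_a$. A vertex on an odd cycle is a combination of
the $\gamma_a$. So $W$ is spanned by the $\gamma_a$ and one vertex from each bipartite component.
There is a linear function $\deg$ on $W$ equal to $1$ on vertices and to $2$ on the $\gamma_a$. The
sum $\sigma\in W$ of all vertices has degree $d$, and it lies in the kernel of the natural
surjection $W\to\Lambda$. Therefore
\begin{equation}\label{dim}
D\leq\dim W-1\leq p+q-1 .
\end{equation}

\begin{lemma}\label{chains}
The graph of two colors $c_1,c_2$ is a disjoint union of $r$ paths, called \emph{chains}, and
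$D\leq r+1$. The alternate vertices of a chain form two sets, called \emph{strings}, whose values
are arithmetic progressions with difference $c_1-c_2$.

Suppose that the two colors are $\pm c$. A chain with $2m+1$ vertices has the values
\begin{equation}\label{odd}
z+(m-2j)c\quad(0\leq j\leq m),\qquad -z+(m-1-2j)c\quad(0\leq j<m),
\end{equation}
where $z$ is their sum, and its vertex missing $c$ has value $z-mc$. In a chain with $2m$ vertices
both ends miss the same color. If this color is $c$, the values are
\begin{equation}\label{even}
\pm z-\tfrac12c+(m-1-2j)c\quad(0\leq j<m)
\end{equation}
for some $z$, and the ends have the values $\pm z-(m-\frac12)c$.
\end{lemma}

\begin{proof}
Two consecutive edges translate the value by $\pm(c_1-c_2)$, always in the same direction along a
path, so there are no cycles. With $d$ vertices and $2n$ edges there are $r$ paths, and \eqref{dim}
gives $D\leq r+1$. For the last assertions, a chain starting at a vertex of value $x$ that misses
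$c$ has the successive values $x,\,-x-c,\,x+2c,\,-x-3c,\dots$
\end{proof}

\begin{lemma}\label{count}
Let $c_1,c_2,c_3$ be distinct colors. Suppose that, for each $a<b$, a set $J$ of vertices is a
union of at most $N_{ab}$ strings of the colors $c_a,c_b$. With $N=\max N_{ab}$,
\[ |J|\leq N_{12}N_{13}\qquad\text{and}\qquad |J|\leq\sum_{j=1}^N\min(N,2j-1). \]
In particular, if there are at least three colors, then $d\leq3r^2$.
\end{lemma}

\begin{proof}
Strings of different kinds are not parallel, so they share at most one vertex. This gives the first
bound. Choose linear forms $f,f'$ vanishing on $c_1-c_2$ and $c_1-c_3$ respectively, with
$f(c_2-c_3)>0>f'(c_2-c_3)$. Number the strings of colors $c_1,c_2$ in nondecreasing order of $f$,
and those of colors $c_1,c_3$ in nondecreasing order of $f'$. This embeds $J$ in
$\{1,\dots,N\}^2$, and each string of colors $c_2,c_3$ becomes an antichain for the product order.
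The square is a union of totally ordered hooks of sizes $1,3,\dots,2N-1$, the classical
decomposition of \cite{BTK}. Each hook meets each antichain at most once, which gives the second
bound. For the set of all vertices we may take $N=2r$, and the sum is $3r^2$.
\end{proof}

\subsection{The classification}
The Lie algebra $\fg_n$ has a basis $e,f_{-n},\dots,f_n$ with $[e,f_j]=jf_j$. Denote the dual basis
by $e^*,f^{-n},\dots,f^n$.

\begin{theorem}\label{main}
Let $G$ be an almost abelian Lie group of dimension $2n+2\geq6$ with an LCS structure
$(\omega,\theta)$. Then $G$ has a lattice if and only if $\fg\cong\fg_n$. In that case:
\begin{enumerate}
\item[(i)] the isomorphism can be chosen so that
\[ \omega=e^*\wedge f^{-n}+\sum_{j=1}^nf^j\wedge f^{1-j},\qquad\theta=-e^*; \]
\item[(ii)] up to isomorphism, the lattices of $G$ are the groups $\Z\ltimes_A\Z^{2n+1}$, where $A$
is an integer matrix with eigenvalues $a^{-n},a^{1-n},\dots,a^n$ for some $a>1$ with
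$a+a^{-1}\in\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fu$ be an abelian ideal of codimension one. By Lemma \ref{weights}, two of its weights have
sum $\kappa\neq0$, so $\fu$ is the nilradical.

Suppose that $G$ has a lattice. Since $d=2n+1$ is odd, \eqref{rk} gives $r=1$. Since $d>3$, Lemma
\ref{count} shows that the colors are $\pm c$. Then $S$ is a single chain \eqref{odd}, and $z=0$
because $S$ has sum zero. Applying $\ell$, the real parts of the weights are $j\kappa$ for
$-n\leq j\leq n$. They are distinct, so the weights are real and simple. Choosing $e$ with
$\kappa(e)=1$, and eigenvectors $f_j$, we obtain $\fg\cong\fg_n$.

We have $\omega(f_i,f_j)=0$ unless $i+j=1$. As $\omega|_\fu$ has rank $2n$, it is nondegenerate on
the span of the $f_j$ with $j>-n$. Adding an element of $\fu$ to $e$, we can make $e$ orthogonal to
this span without changing the brackets. Rescaling the $f_j$ gives (i).

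By \S\ref{galois}, a lattice has the form $\Z\ltimes_A\Z^{2n+1}$ with $A$ conjugate to
$\exp(t\ad_e)|_\fu$, $t>0$. A Galois automorphism sends $a=e^t$ to some $a^j$, and $j=\pm1$ because
the automorphism has finite order. The unit $a>1$ is irrational, so $a+a^{-1}\in\Z$.

Conversely, every matrix $A$ as in (ii) is conjugate over $\R$ to $\exp(t\ad_e)|_\fu$, so it
defines a lattice in the group of $\fg_n$. Such matrices exist, as shown in \cite[\S4.2.2]{AO}. One
example is $\operatorname{Sym}^nB\oplus\operatorname{Sym}^{n-1}B$, where $B\in SL(2,\Z)$ has trace
at least $3$.
\end{proof}

\begin{corollary}\label{complex}
An almost abelian Lie group of dimension at least $6$ that has an LCS structure and a complex
structure, compatible or not, has no lattice.
\end{corollary}

\begin{proof}
Let $J$ be a complex structure on $\fg_n$. By \cite[Lemma 3.1]{AO}, $\fu\cap J\fu$ is a nonzero
ideal on which $\ad_e$ commutes with $J$. This is impossible, since the eigenvalues of
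$\ad_e|_\fu$ are real and simple.
\end{proof}

\begin{remark}
Corollary \ref{complex} contains \cite[Theorem 3.7]{AO}, and it applies equally to indefinite
metrics. The Inoue surfaces of type $S^0$ show that it fails in dimension $4$. Together with the
list in dimension $4$ \cite[Theorem 4.8]{AO}, Theorem \ref{main} covers all almost abelian LCS
solvmanifolds.
\end{remark}

\section{Lattices in LCS Lie groups with abelian nilradical}

We now let the nilradical have any codimension $k$. For the groups considered below we will have
$D\geq r$. We first study this condition in the abstract setting of \S\ref{graph}.

\subsection{The exceptional systems}
In each of the following multisets, the $\eps_i$ are vectors with sum zero:
\begin{align*}
S_1&=\{\eps_i\pm z:1\leq i\leq3\},\\
S_2&=\{\eps_i+\eps_j:1\leq i\leq j\leq3\},\\
S_3&=\{a_1\eps_1+a_2\eps_2+a_3\eps_3:a_i\in\{-1,0,1,2\},\ a_1+a_2+a_3=1\},\\
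S_4&=\{\eps_i+\eps_j:1\leq i<j\leq5\}.
\end{align*}
They have $6$, $6$, $12$ and $10$ elements. In $S_1$ we allow $z=0$.

We use three facts from the list of crystal classes. A finite subgroup of $GL(2,\Q)$ of order at
least $3$ contains $-1$ or a rotation of order $3$. A finite subgroup of $GL(3,\Q)$ has order
dividing $48$. If it is irreducible over $\R$, it contains the rotation group of a tetrahedron.

\begin{proposition}\label{sporadic}
Suppose that $n\geq2$, that there are at least three colors, and that one of the following holds:
\begin{enumerate}
\item[(A)] $D=r+1$;
\item[(B)] $D=r$, and the vectors $x-c$, for the distinct values $x$ of $K_c$, are linearly
independent.
\end{enumerate}
Then $S$ has one of the forms $S_1,\dots,S_4$. In case {\rm(A)} it has the form $S_1$, with
$r=n=2$.
\end{proposition}

\begin{proof}
By symmetry, (B) holds for every color if it holds for $c$.

\smallskip
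\emph{Step 1: there are three colors whose graph has no isolated vertex.}
Let $R$ be the space of rational functions on the vertices that give linear relations among the
values. It contains the constants, so the subspace $R_0$ of functions with sum zero has dimension
$d-D-1\leq2n-1$. For a color $c'$, let $R_{c'}\subset R_0$ consist of the functions with sum zero
that vanish on $K_{c'}$ and are constant on each edge of color $c'$. It has dimension $n-1\geq1$,
and its common zero set is $K_{c'}$.

For distinct colors, $R_{c_1}\cap R_{c_2}=0$: an element of the intersection is constant on each
chain and vanishes at its ends. By the dimension count, there is a third color $c_3$ such that
$R_{c_1}+R_{c_2}+R_{c_3}$ contains every $R_{c'}$. The set $Z$ of vertices missing $c_1,c_2,c_3$ is
then the set of vertices missing all colors. So $Z$ is $H$-invariant and its values have sum zero.

Suppose that $Z\neq\emptyset$. The indicator functions of $Z$ and of its complement lie in $R$ and
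are independent modulo $R_{c_1}\oplus R_{c_2}$. Hence $d-D\geq2n$, and we are in case (B). Compare
\[ \sum_Z(x-c)=-|Z|\,c\qquad\text{and}\qquad\sum_{K_c}(x-c)=-(n+r)\,c. \]
By (B), the multiplicity of each value in $Z$ is $|Z|/(n+r)$ times its multiplicity in $K_c$. This
ratio lies strictly between $0$ and $1$. So each value of $K_c$ occurs in $Z$, and occurs at least
twice in $K_c$. The span of the values of $Z$ is therefore an invariant subspace of dimension at
most $r/2$. It contains all colors and the ends of all chains, so it equals $\Lambda$. This
contradicts $D=r$.

\smallskip
\emph{Step 2: small components.}
For a component $C$ of the graph of three colors, let $r_a$ be the number of its vertices that miss
$c_a$. We call $(r_1,r_2,r_3)$ the \emph{type} of $C$. Each $r_a$ has the parity of $|C|$. The
component has $(3|C|-r_1-r_2-r_3)/2$ edges, and it contains $(r_a+r_b)/2\geq1$ chains of colors
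$c_a,c_b$. If $C$ is bipartite, each chain has one string on each side. Applying Lemma \ref{count}
to each side, and using parity, we get these bounds for bipartite components:
\[
\begin{array}{c|cccccc}
\text{type, up to order}&(1,1,1)&(0,2,2)&(1,1,3)&(0,2,4)&(2,2,2)&(1,3,3)\\ \hline
|C|\leq&1&2&3&4&6&7
\end{array}
\]
In the same way, a non-bipartite component of type $(1,1,1)$ is a triangle.

The alternating sum of the colors along an even cycle is zero, and $c_1,c_2,c_3$ are affinely
independent. So there is no $4$-cycle, and a $6$-cycle is colored $1,2,3,1,2,3$. A bipartite
component of type $(2,2,2)$ is thus such a \emph{hexagon}, or a \emph{star} with three edges, or a
\emph{three-colored path} with three edges. Put $m_a=\frac12(c_1+c_2+c_3)-c_a$. Following the edges
gives:
\begin{enumerate}
\item[$(*)$] In a triangle, the vertex missing $c_a$ has value $m_a$. In a hexagon, and in a
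three-colored path with middle color $c_a$, the two vertices missing $c_a$ have values $m_a\pm z$.
In a hexagon, $z$ can be taken independent of $a$.
\end{enumerate}
If the whole graph is a hexagon, summing the values gives $c_1+c_2+c_3=0$, and $S$ has the form
$S_1$.

Take the three colors of Step 1. By \eqref{dim}, $r\leq D\leq q+2$. Define the \emph{excess} of a
component as $r_1+r_2+r_3$, less $3$ if it is bipartite. The excesses are positive and their sum is
$3(r-q)$. Suppose that $r\leq q+1$, as is the case under (A). Then the excesses add up to at most
$3$. By the table, every component other than a hexagon has at most as many edges as its excess.
There are $3n\geq6$ edges, so the graph is a hexagon, $r=n=2$, and we are done.

From now on (B) holds and $D=r=q+2$.

\smallskip
\emph{Step 3: the case $q=0$.}
Here $D=r=2$. Suppose that some element of $H$ acts as $-1$. There are two chains of colors
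$\pm c$, with lengths of the same parity, and $-1$ interchanges them. Indeed, odd chains have
opposite sums, which are nonzero since $D=2$, and even chains miss opposite colors. By \eqref{odd}
and \eqref{even}, the values are then distinct and lie on two lines parallel to $c$. The same holds
for a color that is not proportional to $c$. So $d\leq4$, contrary to $n\geq2$.

Hence $H$ contains an element acting as a rotation of order $3$. Replace the three colors by an
orbit $c_a=-\eps_a$ of this rotation. The types of the components add up to $(2,2,2)$, so there are
at most two components, and the rotation preserves each of them. If one is bipartite, then $d\geq6$
and Step 2 force the graph to be a hexagon. So assume that every component contains an odd cycle.

Write the values as $\sum a_i\eps_i$ with $\sum a_i=1$. An edge of color $c_3$ acts by
\[ (a_1,a_2,a_3)\mapsto(1-a_1,\,1-a_2,\,-a_3), \]
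and the other colors act similarly. The odd cycle shows that $2a_i\in\Z$. The classes $a_i\bmod\Z$
are then constant on the component. They are equal by the rotational symmetry, so they vanish.

Along any edge, $a_3$ moves in the path $0,1,-1,2,-2,3,\dots$, which has a loop at $0$. An odd
cycle must use this loop. Each of the two chains of colors $c_1,c_2$ stays within one of the pairs
$\{0,1\},\{-1,2\},\{-2,3\},\dots$ Hence $-1\leq a_3\leq2$, and likewise for $a_1,a_2$. So all
values lie in the set $S_3$, which consists of the rotation orbits of $(1,0,0)$, $(1,1,-1)$,
$(2,0,-1)$ and $(0,2,-1)$. Let $\mu_1,\dots,\mu_4$ be their multiplicities. Counting the vertices
that miss $c_3$,
\[ 2=|\mu_1-\mu_2|+|\mu_2-\mu_3|+|\mu_2-\mu_4|+|\mu_3-\mu_4|+\mu_3+\mu_4. \]
The solutions are $(2,0,0,0)$, $(1,1,0,0)$ and $(1,1,1,1)$. They give $S_1$ with $z=0$, then $S_2$
after changing the sign of the $\eps_i$, and $S_3$.

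\smallskip
\emph{Step 4: the shape of the graph when $q\geq1$.}
Equality holds in \eqref{dim}. So $\gamma_1,\gamma_2,\gamma_3$, together with one vertex $v_C$ from
each bipartite component, form a basis of $W$, and the kernel of $W\to\Lambda$ is $\Q\sigma$. The
$v_C$-coordinate of a vertex is $\pm1$ on the two sides of $C$, and $0$ elsewhere.

We claim that the values are distinct. Two vertices with the same value are equal in $W$, since
their difference has degree zero. So either they lie on the same side of one bipartite component,
or both lie in non-bipartite components.

In the first case, a path joining them changes the index $j$, so it contains an edge whose ends
both have value $c_a/2$. These ends have equal values and lie on opposite sides, which we have just
excluded.

In the second case, note that the non-bipartite components have total excess at most $5$. So there
is only one, and it has $r_a+r_b=2$ for some $a\neq b$. It is thus covered by a single chain of
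colors $c_a,c_b$. The two strings of this chain share a value, so all its values lie on the line
through $c_a/2$ and $c_b/2$. Then it has no edge of the third color and is bipartite, a
contradiction. This proves the claim.

By (B), the values of $K_{c_a}$ are now affinely independent, and with $c_a$ they span $\Lambda$.
The span of $K_{c_a}$ and $\gamma_a$ in $W$ contains $\sigma$, so it is all of $W$. Hence every
bipartite component has $r_a\geq1$ for all $a$. Subtract $(1,1,1)$ from the type of each bipartite
component, and leave the other types unchanged. We obtain nonzero triples of nonnegative integers,
each with entries of equal parity, whose sum is $(2,2,2)$. Up to order, the possible decompositions
are
\[ (2,2,2),\qquad(1,1,1)+(1,1,1),\qquad(2,0,0)+(0,2,2),\qquad(2,0,0)+(0,2,0)+(0,0,2). \]
A triple $(2,0,0)$ comes from a bipartite component with three vertices. By $(*)$ and affine
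independence, a hexagon does not occur together with a hexagon, a triangle or a three-colored path.
Nor does a three-colored path occur together with a triangle.

Finally, the sum in $W$ of an $H$-orbit $O$ of vertices lies in $\Q\sigma$, so it equals
$(|O|/d)\sigma$. Let $b$ be the difference between the sizes of the two sides of a bipartite
component $C$. Then $b\leq r_a$, and the $v_C$-coordinate gives
\begin{equation}\label{div}
d\ \text{ divides }\ b\,|O|.
\end{equation}

\smallskip
\emph{Step 5: the cases $q=3$ and $q=1$ do not occur.}
If $q=3$, then $d=9$ and $b=1$, so $H$ is transitive by \eqref{div}. A Sylow $3$-subgroup is then
transitive too, so it fixes no nonzero vector of $\Lambda$. Its nontrivial irreducible rational
representations have even dimension, whereas $D=5$.

Let $q=1$, so that $D=3$ and $d\geq7$ is odd. If $b=0$, the graph consists of a triangle and either
a hexagon or a three-colored path, which is excluded. So $1\leq b\leq3$. Some orbit has odd size,
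necessarily $1$ or $3$, and \eqref{div} gives $d=9$ and $b=3$. The graph is then connected and
bipartite, with sides of sizes $6$ and $3$, whose values lie in two distinct parallel planes.

There are nine edges, hence a $6$-cycle, so the smaller side is not collinear. A line meets the
larger side in at most three points, because that side is covered by three strings of each kind. So
the plane of the larger side is the only plane containing six values, and it is $H$-invariant. Then
both sides have sum zero, which is impossible for distinct parallel planes.

\smallskip
\emph{Step 6: the case $q=2$.}
Here $D=r=4$, and $d$ is $8$ or $10$ by the table and Step 4.

Let $d=10$. One component is a star or has three vertices. By \eqref{div}, all orbits have size
divisible by $5$. So some element of $H$ acts on $\Lambda$ with order $5$. Identify $\Lambda$ with
$\Q(\zeta)\subset\C$, $\zeta=e^{2\pi i/5}$, so that this element is multiplication by $\zeta$ and
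$c=1$. Then $S$ is a union of two regular pentagons centered at $0$, and it contains three pairs
with sum $1$.

Two circles with centers $0$ and $1$ meet in at most two points, which are complex conjugate. So
each pentagon contains at most one pair, and at most two pairs are mixed. A pentagon containing a
pair passes through $(1+\zeta)^{-1}=-\zeta-\zeta^3$ or through $(1+\zeta^2)^{-1}=-\zeta-\zeta^2$.
If both pentagons contain a pair, then $S=S_4$ with $\eps_i=-\zeta^i$.

Otherwise, after an automorphism of $\Q(\zeta)$, one pentagon is $\{-\zeta^i-\zeta^{i+1}\}$, and
there are two complex conjugate mixed pairs. These must be $\{-1-\zeta^{\pm1},2+\zeta^{\pm1}\}$.
But $2+\zeta\neq\zeta^j(2+\zeta^{-1})$ for all $j$, a contradiction.

It remains to exclude $d=8$, where $n=2$. If there are only three colors, then $\sigma$ is a
multiple of $\gamma_1+\gamma_2+\gamma_3$, so both components have $b=0$ and are three-colored
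paths. The set of their middle colors is then $H$-invariant, which is absurd. So there are
$\nu\geq4$ colors.

The graph of $c_1,c_2,c_3$ is a forest, so the lines $R_{c'}$ span the $3$-dimensional space $R_0$.
Evaluation at a vertex $v$ is a nonzero linear form $\phi_v$ on $R_0$, which vanishes on $R_{c'}$
exactly when $v$ misses $c'$. Since the values of $K_{c'}$ are affinely independent,
\begin{equation}\label{span}
\text{the four forms }\phi_v\text{ with }v\notin K_{c'}\text{ span }R_0^*.
\end{equation}
Suppose that $H$ acts irreducibly on $R_0\otimes\R$. The nonzero orbits of the tetrahedral group
have $4$, $6$ or $12$ elements, so the eight forms lie two on each of four lines. The forms in
\eqref{span} then lie on two lines, a contradiction.

So $H$ preserves a line and the plane orthogonal to it. The lines $R_{c'}$ form one orbit and span
$R_0$, so they lie on a circular cone and no three of them are coplanar. Thus each vertex misses at
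most two colors, and $4\nu\leq16$. Hence $\nu=4$, and each vertex lies on edges of exactly two
colors. This pair of colors determines $\phi_v$ up to a factor.

By \eqref{span}, each color occurs in three different pairs, one of them twice. The four vertices
with a repeated pair form an invariant set. The function equal to $1$ on this set and to $-1$
elsewhere therefore lies in $R_0$. For two vertices $v,v'$ with the same pair, the forms $\phi_v$
and $\phi_{v'}$ are proportional and agree on this function, so they are equal. Then $v$ and $v'$
are joined by edges of both colors, which is absurd.
\end{proof}

\begin{corollary}\label{reduce}
Let $G$ be a solvable LCS Lie group with a lattice and an abelian nilradical of codimension $k$.
Suppose that the real parts of the weights span $\fa^*$. Then $\dim G\geq2k+2$. If $\dim G>2k+2$,
then $r=k\leq D\leq k+1$, and the values of $K_c$ are the classes of the weights of $\fk$. In that
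case, either the colors are $\pm c$, or {\rm(A)} or {\rm(B)} holds and Proposition \ref{sporadic}
applies.
\end{corollary}

\begin{proof}
Since $\ell(\Lambda)$ spans $\fa^*$ and $S$ has sum zero, $k\leq D<d$. By parity, $d\geq k+2$. Let
$d>k+2$. By Lemma \ref{chains} and \eqref{rk}, $k\leq D\leq r+1\leq k+1$. As
$r\equiv d\equiv k\pmod2$, we get $r=\dim\fk=k$ and $n\geq2$. This also identifies the values of
$K_c$.

Suppose that there are at least three colors. If $D=k+1$, then (A) holds. If $D=k$, then $\ell$
extends to an isomorphism $\Lambda\otimes\R\to\fa^*$, and Lemma \ref{weights}(ii) gives (B) unless
$c$ is a value of $K_c$. In that event, adding a copy of $0$ to $S$ lowers $r$ by one, and the new
multiset satisfies (A). It then has the form $S_1$ with $D=3$. Such a multiset does not contain
$0$, a contradiction.
\end{proof}

\subsection{Completely solvable groups}

\begin{theorem}\label{higher}
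Let $G$ be a completely solvable Lie group with an abelian nilradical of codimension $k\geq1$.
Suppose that $G$ has a lattice and an LCS structure with Lee form $\theta$. Then one of the
following holds.
\begin{enumerate}
\item[(a)] $\dim G=2k+2$.
\item[(b)] $\dim G=2k(m+1)$ with $m\geq1$, and the weights are
\[ z_i+(m-2j)\theta\quad(0\leq j\leq m),\qquad -z_i+(m-1-2j)\theta\quad(0\leq j<m), \]
for $1\leq i\leq k$, where $z_1+\dots+z_k=0$.
\item[(c)] $k=2$, $\dim G=4m+2$ with $m\geq1$, and the weights are
\[ \pm z+(m-\tfrac12-2j)\theta,\qquad\pm z'+(m-\tfrac32-2j)\theta\qquad(0\leq j<m). \]
\item[(d)] $k=2$, and the weights have the form $S_1$ or $S_2$ with $\dim G=8$, or the form $S_3$
with $\dim G=14$.
\item[(e)] $k=4$, $\dim G=14$, and the weights have the form $S_4$.
\end{enumerate}
Every case occurs, for all the indicated values of $k$ and $m$.
\end{theorem}

\begin{proof}
The weights are real, and they span $\fa^*$ because $\fu$ is the nilradical. So Corollary
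\ref{reduce} applies. Moreover, $\ell$ identifies $\Lambda$ with the rational span of the weights,
and $c$ with $\kappa$. Assume that $\dim G>2k+2$. If there are at least three colors, we obtain (d)
or (e).

Suppose that the colors are $\pm\kappa$. There are $k$ chains, and $H$ permutes them. Among the
even chains, as many have ends missing $\kappa$ as have ends missing $-\kappa$. By Lemma
\ref{chains}, the ends $\lambda,\lambda'$ of an even chain of the first sort satisfy
\begin{equation}\label{ends}
(\lambda-\kappa)+(\lambda'-\kappa)=-(2m+1)\kappa .
\end{equation}

Suppose first that there is an odd chain. The $k$ parameters $z$ in \eqref{odd} and \eqref{even}
span $\fa^*/\R\kappa$, which has dimension $k-1$. The parameters of the odd chains have sum zero in
this quotient, so this is the only relation among them. It follows that the weights of $\fk$ are
distinct.

As $\lambda$ runs over the weights of $\fk$ in odd chains, the forms $\lambda-\kappa$ add up to a
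multiple of $\kappa$. None of them is zero. This is clear if there are several odd chains. If there
is only one, it is $H$-invariant, so $z=0$ and $\lambda=-m\kappa$. By \eqref{ends} and Lemma
\ref{weights}(ii), there is therefore no even chain.

An $H$-orbit of chains gives a relation $\sum z=0$. As there is only one relation, $H$ is
transitive on the chains, and they have equal lengths. This is (b).

Suppose next that all chains are even. By Lemma \ref{weights}(ii), $\kappa$ has a unique expression
in terms of the distinct nonzero forms $\lambda-\kappa$. So by \eqref{ends}, the chains of the
first sort all lie in one rational subspace of dimension at most $2$ containing $\kappa$. By Galois
symmetry, the same holds for the other sort. Hence $k\leq D\leq3$, and $k=2$ since $k$ is even. The
two chains are interchanged by $H$, so they have equal lengths. This is (c).

For existence we use \S\ref{galois} and \eqref{form}. Let $\eps_1,\dots,\eps_p$ be the logarithms
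of the embeddings of a totally real field of degree $p$, as linear forms on its group of totally
positive units. This group has rank $p-1$ by Dirichlet's theorem. Let $\beta,\beta'$ be the
logarithms of totally positive quadratic units different from $1$, as linear forms on additional
factors $\Z$. Take the following data, where in the row $S_1$ the $\eps_i$ are restricted to an
infinite cyclic group of units:
\[
\begin{array}{c|l|c|l}
&\text{data}&\kappa&\text{unpaired weights}\\ \hline
\text{(a)}&p=k+1,\ \text{weights }0,\eps_1,\dots,\eps_p&\eps_1&\eps_2,\dots,\eps_p\\
\text{(b)}&p=k,\ z_i=\eps_i&\beta&\eps_i-m\beta\\
\text{(c)}&z=z'=\beta'&2\beta&\pm\beta'-(2m-1)\beta\\
S_1&p=3,\ z=\beta&-\eps_3&\eps_3\pm\beta\\
S_2&p=3&\eps_1&2\eps_2,\ 2\eps_3\\
S_3&p=3&-\eps_3&2\eps_3-\eps_1,\ 2\eps_3-\eps_2\\
S_4&p=5&-\eps_5&\eps_i+\eps_5\quad(i\leq4)
\end{array}
\]
In each row the family of characters is Galois invariant, the remaining weights split into pairs
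with sum $\kappa$, and the unpaired weights minus $\kappa$ form a basis of $\fa^*$.
\end{proof}

\begin{remark}
(i) In case (b) the weights are distinct, and nonzero if $k\geq2$. So $\fg$ is a semidirect product
with diagonal action, determined by $k$ and $m$. For $k=1$ it is $\fg_m$. In the other cases we do
not claim a classification up to isomorphism.

(ii) Lemma \ref{count} needs no hypothesis on the weights. So for any solvable LCS group with a
lattice and an abelian nilradical of codimension $k$, the colors are $\pm c$ as soon as
$\dim G>3k^2+k$. The periods of $\theta$ are then rational multiples of the logarithm of a real
quadratic unit. The Inoue surfaces $S^0$ and the system $S_3$ show that this bound is sharp for
$k=1,2$.
\end{remark}

\subsection{Oeljeklaus--Toma manifolds}
Let $F$ be a number field with $s\geq1$ real and $2t\geq2$ non-real embeddings. Let $U$ be a free
abelian group of totally positive units of rank $s$, on which the logarithms of the real embeddings
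are linearly independent over $\R$. By Kasuya \cite{Kas}, the OT manifold $X(F,U)$ of \cite{OT} is
a solvmanifold $\Gamma\backslash G$ with $G=\R^s\ltimes(\R^s\times\C^t)$. Here $L=U$, the
characters $e^\lambda|_L$ are the embeddings of $F$, and the weights coming from the real
embeddings form a basis of $\fa^*$. The group $G$ depends on a choice of arguments for the non-real
embeddings.

For $t=1$ there is an invariant LCK structure \cite{OT,Kas}. See also \cite{ABP} for LCS structures
on these manifolds. The new part of the next theorem is the necessary condition.

\begin{theorem}\label{OT}
Suppose that $t\geq2$ and that $G$ has an LCS structure, for some choice of arguments. Then
$s=t=2$, and $F$ is the compositum of a real quadratic field $F_2$ and a cubic field $F_3$ with one
real embedding. Moreover, $U$ is commensurable with
$\mathcal O_{F_2}^\times\mathcal O_{F_3}^\times$. Every such compositum occurs.
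\end{theorem}

\begin{proof}
Corollary \ref{reduce} gives $r=k=s$ and $n=t$. The group $H$ is transitive on the embeddings, so
the values lie on a sphere and have a common multiplicity $\mu$.

We claim that $\mu=1$. Suppose that $\mu\geq2$. If $c/2\in S$, no other value lies on an edge of
color $c$, by strict convexity. There are at least $D+1$ distinct values, so $r\geq\mu D>D$, which
is false. If $c/2\notin S$, Lemma \ref{chains} applied to the set of distinct values gives
$r\leq D\leq r/\mu+1$, with $\mu$ dividing $r$. Hence $\mu=2$. The two embeddings in the class of a
real embedding are permuted by complex conjugation, so both are real. They give the same weight,
which is impossible.

So $\mu=1$, and complex conjugation moves some $x\in S$. As $\ell(x-\bar x)=0$, we get $D=k+1$.

Suppose that the colors are $\pm c$. The ends of an edge of color $\pm c$ satisfy
$\langle x,c\rangle=\pm|c|^2/2$. By transitivity, every vertex therefore lies on exactly one edge.
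So $s=2t\geq4$, and $K_c$ splits into pairs with sum $-c$. In particular $\kappa$ is not a weight
of $\fk$, and each of these pairs gives
\[ (\re\lambda-\kappa)+(\re\lambda'-\kappa)=-3\kappa. \]
By Lemma \ref{weights}(ii), $\fk$ has at most two weights up to complex conjugation. Thus $s=4$,
$t=2$, and the weights of $\fk$ are the four non-real ones. The four real weights then form two
pairs with the same sum, contrary to their independence.

By case (A) of Proposition \ref{sporadic}, $s=t=2$ and $S=\{\eps_i\pm z\}$ is the vertex set of a
triangular prism. The group $H$ preserves the prism, so it permutes the $\eps_i$ and the pair
$\pm z$ transitively. Identify $F$ with its image under a real embedding, whose class we may take
to be $\eps_1+z$. Since $\mu=1$, the subgroup of $H$ fixing $F$ is the stabilizer of $\eps_1+z$.
This is the intersection of the stabilizers of $z$ and $\eps_1$, which have index $2$ and $3$. Let
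$F_2$ and $F_3$ be their fixed fields. Then $F=F_2F_3$, the field $F_2$ is real, and $F_3$ has one
real embedding because $s=2$.

Suitable integer multiples of $z$ and $\eps_1$ are represented by characters with values in
$\mathcal O_{F_2}^\times$ and $\mathcal O_{F_3}^\times$. So a subgroup of finite index of $U$ lies
in $\mathcal O_{F_2}^\times\mathcal O_{F_3}^\times$. Both groups have rank $2$, so they are
commensurable.

Conversely, let $U$ be generated by a totally positive unit of $F_3$ and one of $F_2$, both
different from $1$. For a suitable choice of arguments, the weights are
\[ \alpha\pm\beta,\qquad(-\tfrac12+i\varphi)\alpha\pm\beta,\qquad
(-\tfrac12-i\varphi)\alpha\pm\beta, \]
where $\alpha,\beta$ is a basis of $\fa^*$ and $\varphi\in\R$. The last four weights form two
complex conjugate pairs with sum $\kappa=-\alpha$, and $2\alpha\pm\beta$ is a basis of $\fa^*$. So
\eqref{form}, written in a basis compatible with conjugation, is a real LCS form.
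\end{proof}

\end{document}
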